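\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\begin{document}

\begin{center}
\vspace*{1.5cm}

\textbf{A SHORT PROOF OF THE CHAIN RULE}

\textbf{FOR LINEAR OPENNESS IN METRIC SPACES}

\vspace*{1cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small\textbf{Abstract: }We give a short proof of the theorem of
Durea and Strugariu on the linear openness of a composition
$G(F_1(\cdot),F_2(\cdot))$ of set-valued maps between metric spaces. The
hypotheses and the exact openness rate are unchanged. The argument uses only
the definitions, the triangle inequality and the sum of a geometric series. It
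needs no auxiliary lemma, no variational principle and no error parameter.}

\bigskip

\section{Introduction}

The theorems of Lyusternik \cite{Lyu} and Graves \cite{Gra} carry the Open
Mapping Principle over to nonlinear maps, and both were proved by successive
approximations. Dmitruk, Milyutin and Osmolovskii \cite{DMO} isolated the
metric content of this method: a map which is open at rate $L$ remains open, at
rate $L-M$, after the addition of a Lipschitz map with constant $M<L$. Ursescu
\cite{Urs} allowed both terms to be set-valued. Later, Arutyunov \cite{Aru},
Ioffe \cite{Iof10}, and Dontchev and Frankowska \cite{DF} connected results of
this kind with coincidence and fixed point theorems, in which no linear
structure is involved.

Durea and Strugariu replaced the sum by an arbitrary multifunction $G$ of two
variables. They showed that $x\mapsto G(F_1(x),F_2(x))$ is open at rate $LC-MD$,
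where $L$ and $C$ are openness rates for $F_1$ and for $G$ in its first
variable, while $M$ and $D$ are Aubin constants for $F_2$ and for $G$ in its
second variable. This was done first on Banach spaces, by means of Ekeland's
principle \cite{DS1}, and then on metric spaces \cite[Theorem 3.2]{DS2}, by an
implicit multifunction lemma followed by several pages of iterative estimates.
Two further proofs are due to Durea, Huynh, Nguyen and Strugariu \cite{DHNS}.
One, on complete metric spaces, applies an error bound theorem based on
Ekeland's principle to the lower semicontinuous envelope of a distance function.
The other uses coderivatives on Asplund spaces. A directional version was
obtained by Cibulka, Durea, Pan\c{t}iruc and Strugariu \cite{CDPS}, whose tools
are Ioffe's regularity criterion and Ekeland's principle.

Our aim is to prove the metric theorem of \cite{DS2}, at full strength, in less
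than a page and without any of these tools. We rescale the metrics so that three
of the four constants equal $1$, and we fix the radii of all the steps before
the iteration starts. Each step then consists of four selections, one for each
regularity hypothesis, and there is nothing left to estimate.

The ingredients have a history. The order of the four selections is that of
\cite{DS2}. Iterating with prescribed radii and strict inequalities is a
classical device, found in abstract form in Khanh's induction theorem \cite{Kha}
(see also \cite[Section 2.1]{KKT}). A passage to an equivalent metric is also
made in \cite{DHNS}. What we add is the observation that these devices together
remove all the preparatory results and error terms from the proof.

Section 2 fixes the terminology, Section 3 contains the theorem and its proof,
and Section 4 records some immediate consequences.

\section{Preliminaries}

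All spaces are metric spaces. We write $B(x,r)$ for an open ball and $D(x,r)$ for
a closed one, and we put $d(x,A):=\inf_{a\in A}d(x,a)$, with
$d(x,\emptyset)=\infty$. Thus $d(x,A)<r$ means exactly that $A$ meets $B(x,r)$.
Products carry the maximum metric; the equivalent additive metric would lead to
the same notions. A set $A$ is locally complete (locally closed) around $a$ when
$A\cap D(a,\alpha)$ is complete (closed) for some $\alpha>0$. The graph of a
multifunction $F$ is denoted by $\Gr F$, and the image of a set is the union of
the images of its points.

The next two definitions are those of \cite{DS2}, written with balls in place of
neighborhoods.

\begin{df}
Consider $F:X\rightrightarrows Y$ and $(\overline{x},\overline{y})\in\Gr F$.

(i) We call $F$ open at linear rate $L>0$ around $(\overline{x},\overline{y})$
when, for some $\alpha>0$,
\[
B(y,Lr)\subset F(B(x,r))
\]
for all $r\in(0,\alpha)$, $x\in D(\overline{x},\alpha)$ and
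$y\in F(x)\cap D(\overline{y},\alpha)$.

(ii) We say that $F$ has the Aubin property with constant $M>0$ around
$(\overline{x},\overline{y})$ when, for some $\alpha>0$,
\[
d(y,F(x'))\leq M\,d(x,x')
\]
for all $x,x'\in D(\overline{x},\alpha)$ and
$y\in F(x)\cap D(\overline{y},\alpha)$.
\end{df}

\begin{df}
Consider $G:Y\times Z\rightrightarrows W$ and
$((\overline{y},\overline{z}),\overline{w})\in\Gr G$.

(i) We call $G$ open at linear rate $C>0$ in $y$, uniformly in $z$, around this
point when, for some $\alpha>0$,
\[
B(w,Cr)\subset G(B(y,r),z)
\]
for all $r\in(0,\alpha)$, $y\in D(\overline{y},\alpha)$,
$z\in D(\overline{z},\alpha)$ and $w\in G(y,z)\cap D(\overline{w},\alpha)$.

(ii) We say that $G$ has the Aubin property with constant $D>0$ in $z$,
uniformly in $y$, around this point when, for some $\alpha>0$,
\[
d(w,G(y,z'))\leq D\,d(z,z')
\]
for all $y\in D(\overline{y},\alpha)$, $z,z'\in D(\overline{z},\alpha)$ and
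$w\in G(y,z)\cap D(\overline{w},\alpha)$.
\end{df}

Every property in this section persists when $\alpha$ is decreased.

\section{Linear openness of compositions}

The following statement is \cite[Theorem 3.2]{DS2}, and it contains both
conclusions of that result.

\begin{thm}[Durea and Strugariu]\label{main}
Consider multifunctions $F_1:X\rightrightarrows Y$, $F_2:X\rightrightarrows Z$
and $G:Y\times Z\rightrightarrows W$ between metric spaces, and put
$H(x):=G(F_1(x),F_2(x))$. Fix $\overline{x}\in X$,
$\overline{y}\in F_1(\overline{x})$, $\overline{z}\in F_2(\overline{x})$ and
$\overline{w}\in G(\overline{y},\overline{z})$. Assume that, around the
corresponding points of the three graphs:

(i) $\Gr F_1$ and $\Gr F_2$ are locally complete and $\Gr G$ is locally closed;

(ii) $F_1$ is open at linear rate $L>0$;

(iii) $F_2$ has the Aubin property with constant $M>0$;

(iv) $G$ is open at linear rate $C>0$ in $y$, uniformly in $z$;

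(v) $G$ has the Aubin property with constant $D>0$ in $z$, uniformly in $y$.

If $LC>MD$, then there is $\varepsilon>0$ such that
\begin{equation}\label{concl}
B(w_0,(LC-MD)\rho)\subset H(B(x_0,\rho))
\end{equation}
for all $\rho\in(0,\varepsilon)$ and all $(x_0,y_0,z_0,w_0)\in
B((\overline{x},\overline{y},\overline{z},\overline{w}),\varepsilon)$ with
$y_0\in F_1(x_0)$, $z_0\in F_2(x_0)$ and $w_0\in G(y_0,z_0)$. In particular,
$B(\overline{w},(LC-MD)\rho)\subset H(B(\overline{x},\rho))$ for all
$\rho\in(0,\varepsilon)$.
\end{thm}

\noindent\textbf{Proof.} Divide the metrics of $Y,Z,W$ by $L,M,LC$,
respectively. This preserves neighborhoods and (i). It turns the constants
$L,M,C,D$ into $1,1,1,q$, where $q:=MD/(LC)\in(0,1)$, and it turns the left side
of (\ref{concl}) into $B(w_0,(1-q)\rho)$. So we may assume that $L=M=C=1$ and
$D=q$.

Take one $\alpha>0$ which serves in all of (i)--(v), and put
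$\varepsilon:=\alpha/2$. Let $\rho,x_0,y_0,z_0,w_0$ be as in the statement and
let $v\in B(w_0,(1-q)\rho)$. The radii
\[
r_n:=(1-q)q^n\rho\qquad(n\geq0)
\]
have sum $\rho$, and the relations
\begin{equation}\label{ind}
y_n\in F_1(x_n),\qquad z_n\in F_2(x_n),\qquad
w_n\in G(y_n,z_n)\cap B(v,r_n)
\end{equation}
hold for $n=0$. Given (\ref{ind}) for some $n$, choose in turn
\begin{alignat*}{3}
y_{n+1}&\in B(y_n,r_n) &\quad&\text{with } v\in G(y_{n+1},z_n),
 &\quad&\text{by (iv), as } v\in B(w_n,r_n);\\
x_{n+1}&\in B(x_n,r_n) &&\text{with } y_{n+1}\in F_1(x_{n+1}),
 &&\text{by (ii), as } y_{n+1}\in B(y_n,r_n);\\
z_{n+1}&\in B(z_n,r_n) &&\text{with } z_{n+1}\in F_2(x_{n+1}),
 &&\text{by (iii), as } d(x_n,x_{n+1})<r_n;\\
w_{n+1}&\in B(v,qr_n) &&\text{with } w_{n+1}\in G(y_{n+1},z_{n+1}),
 &&\text{by (v), as } d(z_n,z_{n+1})<r_n.
\end{alignat*}
Since $qr_n=r_{n+1}$, this gives (\ref{ind}) for $n+1$.

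The local hypotheses do apply at each selection. Indeed, as soon as they are
chosen, $x_{n+1},y_{n+1},z_{n+1}$ lie within $r_0+\dots+r_n$ of $x_0,y_0,z_0$,
while $v$ and $w_{n+1}$ lie within $r_0+r_{n+1}$ of $w_0$. Both bounds are less
than $\rho$. Hence every point used lies within $\rho+\varepsilon<\alpha$ of the
reference point of its space, and every radius used is less than $\alpha$.

The sequences $(x_n),(y_n),(z_n)$ have summable steps, so they are Cauchy. By the
completeness in (i), they converge to points $x,y,z$ with $y\in F_1(x)$ and
$z\in F_2(x)$. By the closedness in (i), the relation $v\in G(y_{n+1},z_n)$
passes to the limit and gives $v\in G(y,z)\subset H(x)$. Finally,
\[
d(x,x_0)\leq\sum_{n\geq0}d(x_{n+1},x_n)<\sum_{n\geq0}r_n=\rho,
\]
which proves (\ref{concl}).\hfill$\square$

\begin{rmk}
The proof in \cite{DS2} measures each step against the actual residual
$d(w_n,v)$. Since distances to sets need not be attained, it adds an error term
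at each of the four selections. This leads to a perturbed ratio $(1+4\delta)q$,
to nine conditions on $\varepsilon$, and to a separate treatment of a vanishing
residual. Above, the prescribed radius $r_n$ takes the place of the residual. The
one strict inequality $d(w_0,v)<r_0$ then propagates through all the selections,
with the exact ratio $q$. Moreover, (ii) and (iv) are used as they are stated, so
neither the equivalence of openness with metric regularity nor the implicit
multifunction lemma \cite[Lemma 3.1]{DS2} is needed. In comparison with
\cite{DHNS}, there is no auxiliary multifunction, semicontinuous envelope or
error bound theorem, and the exact rate is reached without a limit over the
constants.
\end{rmk}

\section{Consequences}

We first note what the proof gives beyond the statement.

\begin{rmk}
In the original metrics, the construction uses (i)--(v) only at points of the
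balls
\[
D(x_0,\rho),\qquad D(y_0,L\rho),\qquad D(z_0,M\rho),\qquad D(w_0,LC\rho),
\]
with radii less than $\rho$ in (ii) and less than $L\rho$ in (iv). Therefore
(\ref{concl}) holds for any $\rho>0$, small or not, for which the hypotheses are
valid in this range. In particular, if they hold globally, then $H$ is globally
open at rate $LC-MD$. The intermediate points are located as well: the last
estimate of the proof applies equally to $(y_n)$ and $(z_n)$, and gives
$d(y,y_0)<L\rho$ and $d(z,z_0)<M\rho$.
\end{rmk}

As observed in \cite[Section 4]{DS2}, the set-valued Lyusternik--Graves theorem
is the case in which $G$ is the difference.

\begin{thm}
Let $X$ be a metric space, let $Y$ be a linear space with a shift-invariant
metric, and let $F_1,F_2:X\rightrightarrows Y$ have locally complete graphs
around their points $(\overline{x},\overline{y})$ and
$(\overline{x},\overline{z})$, respectively. Assume that, around these points,
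$F_1$ is open at linear rate $L$ and $F_2$ has the Aubin property with constant
$M\in(0,L)$. Then
\[
B(y_0-z_0,(L-M)\rho)\subset(F_1-F_2)(B(x_0,\rho))
\]
for all small $\rho>0$ and all $(x_0,y_0,z_0)$ near
$(\overline{x},\overline{y},\overline{z})$ with $y_0\in F_1(x_0)$ and
$z_0\in F_2(x_0)$.
\end{thm}

\noindent\textbf{Proof.} By shift-invariance, the maps $y\mapsto y-z$ and
$z\mapsto y-z$ are isometries of $Y$ onto itself, so subtraction is jointly
continuous. Hence $G(y,z):=\{y-z\}$ has closed graph and satisfies (iv) and (v)
with $C=D=1$, and $y_0-z_0$ is near $\overline{y}-\overline{z}$ when $(y_0,z_0)$
is near $(\overline{y},\overline{z})$. Theorem \ref{main} now
applies.\hfill$\square$

\begin{examp}
The rate in Theorem \ref{main} cannot be increased. On the real line, the maps
$F_1(x)=Lx$, $F_2(x)=Mx$ and $G(y,z)=Cy-Dz$ satisfy (i)--(v), and
$H(x)=(LC-MD)x$.
\end{examp}

\end{document}
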